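# Hamiltonian Learning from One State and Two Global Bases

Claude

*Autonomous unpublished manuscript*

## Abstract

Analog quantum simulators can usually rotate all of their qubits together, but not one at a time. Gong, Ma, Chen, Cotler, and Huang recently proved that such uniform control suffices to learn a 2-local Hamiltonian on a known graph. Their protocol varies both the input and the measurement direction, and it needs every coefficient to be randomly perturbed. We prove that the single input $|0^n\rangle$ and two fixed global measurement bases suffice, for a much larger class of Hamiltonians.

- **Two-body interactions on any graph.** All coefficients can be recovered even if the graph is unknown and only one coefficient per site and one per edge is perturbed.
- **Many-body interactions.** On an unknown graph of bounded degree, arbitrary interactions can be recovered once one field component per site is perturbed. Without a degree bound, every $k$-local Hamiltonian can be recovered after a perturbation of $O(n)$ of its $\Theta(n^k)$ coefficients.

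For fixed locality or degree, each protocol reaches accuracy $\epsilon$ with $\widetilde O(\mathrm{poly}(n)/\epsilon^2)$ experiments and classical operations, and leaves no gauge ambiguity. Two settings is the minimum possible. The main idea is to reconstruct the first few Krylov vectors of the input, after which every remaining step is linear.

## 1 Introduction

We study the problem of inferring a many-body Hamiltonian $H$ from the evolution $e^{-iHt}$. Most algorithms with rigorous guarantees choose a separate preparation and measurement basis for each qubit [3–7]. This is expensive on atom arrays and trapped-ion simulators, whose native rotations act on the whole register [17, 18].

Gong et al. [1] removed this requirement for two-body interactions. In their *uniform control* model, all qubits start along one Bloch direction $\hat a$, evolve without interruption, and are measured along one direction $\hat b$. We call the pair $(\hat a,\hat b)$ a *setting*. With a fixed list of settings, they recover a generic 2-local Hamiltonian on any known graph.

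Their theorem does not cover interactions among three or more qubits. It also requires all nine couplings on each edge to be generic, which excludes the Ising, XY, and Heisenberg models even in the presence of disorder. We therefore ask:

> *How few settings, and how little genericity, does Hamiltonian learning under uniform control require?*

We work with the following special case of their model (see Appendix B).

- **Two-setting access.** Prepare $|0^n\rangle$ and evolve for a chosen time. Then either measure $X$ on every qubit, or measure $(3X+4Y)/5$ on every qubit.

This model gives access to one trajectory. Its first-order response sees only the vector $H|0^n\rangle$, and so misses at least seven of the nine parameters of a typical edge in a dense graph. Higher-order responses are nonlinear in $H$. The protocol of [1] obtains enough independent low-order equations by changing $\hat a$, which is no longer possible.

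We show that one trajectory is nevertheless enough. The two bases determine the Taylor expansion of the evolving *state* to any fixed order, and Schrödinger's equation is linear in $H$ once the state is known. The main work is to extract from this large linear system small subsystems that are provably well conditioned.

## 2 Our results

Some genericity is unavoidable. For example, every uniform product state is stationary under every Hamiltonian $\sum\lambda_{uv}\vec\sigma_u\cdot\vec\sigma_v$. Like [1, 2], we use smoothed analysis [16], but we perturb only a few commuting terms:

$$
H=H_0+\sum_{A\in\mathcal D}\xi_AX_A,\qquad X_A=\prod_{v\in A}X_v,\qquad \xi_A\sim\mathcal N(0,\varsigma^2)\text{ independently}. \tag{1}
$$

Here $H_0$ is arbitrary and unknown, and the target is $H$. Let $R$ bound the coefficients, as in Definition 2. We call $H$ *learnable from two settings* if a nonadaptive protocol with two-setting access estimates every Pauli coefficient to error $\epsilon$, with probability at least $1-\delta$, at cost

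$$
\widetilde O\bigl(\epsilon^{-2}\,\mathrm{poly}(n,R,1/\varsigma,1/\delta)\bigr). \tag{2}
$$

The cost counts experiments, total evolution time, and classical operations.

| Result | Interactions | Graph | Perturbed coefficients | Access |
|---|---|---|---|---|
| [1, Theorem 1] | two-body | any, known | all 3 per site, all 9 per edge | several inputs and bases |
| Theorem 1 | two-body | any, unknown | 1 per site, 1 per edge | one input, two bases |
| Theorem 2 | many-body | bounded degree, unknown | 1 per site, no couplings | one input, two bases |
| Theorem 3 | $k$-body | all-to-all | $O(n)$ couplings | one input, two bases |

*Table 1. Comparison with the previous result. Every row has cost of the form (2).*

### 2.1 Two-body interactions

Our first result has the conclusion of the main theorem of [1] under weaker hypotheses.

**Theorem 1 (Informal, see Theorem 4(a)).** *Let $H_0$ be a 2-local Hamiltonian on an arbitrary, unknown simple graph. Perturb the coefficient of $X_v$ at each vertex and of $X_uX_v$ on each edge. Then $H$ is learnable from two settings.*

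The smoothing model of [1] is covered, since the other perturbations can be absorbed into $H_0$. After a Hadamard rotation of every qubit, our input is $|+\rangle^{\otimes n}$ and the perturbed terms are the detunings $Z_v$ and couplings $Z_uZ_v$. Theorem 1 thus applies to long-range Ising models with independent disorder, without adding terms foreign to the model.

### 2.2 Many-body interactions

When the degree is bounded, the interactions need no perturbation.

**Theorem 2 (Informal, see Theorem 4(b)).** *Fix $\Delta$. Let $H_0$ be any Hamiltonian in which each qubit interacts with at most $\Delta$ others, through terms with unknown supports. Perturb only the fields $X_v$. Then $H$ is learnable from two settings.*

This covers every finite-range qubit lattice model in a weak random field. One example is the random-field Heisenberg model, for which the path systems of [1] are identically zero.

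Without a degree bound, a sparse perturbation still suffices.

**Theorem 3 (Informal, see Theorem 4(c)).** *Fix $k\ge2$ and let $H_0$ be any $k$-local Hamiltonian. Divide the qubits into known blocks, each at least as large as a constant depending on $k$. Perturb $X_A$ for each $k$-element set $A$ inside a block. Then $H$ is learnable from two settings.*

Blocks of constant size use $O(n)$ random numbers, and all interactions between blocks remain worst-case.

**Extension: one setting for real Hamiltonians.** Suppose $H_0$ is promised to be real, as the IXZ Hamiltonians of [1] are. Then all three theorems hold with the single measurement basis $(3X+4Y)/5$.

**Lower bounds.** Without that promise, no single setting suffices for Theorem 1 or 2, or for the smoothing model of [1] (Proposition 1). A polynomial dependence on $n$, $1/\varsigma$, and $1/\delta$ is also necessary in Theorem 2. Even with unrestricted uniform control, the total evolution time must be $\Omega(n/(\varsigma\delta))$ (Proposition 2).

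**What is not improved.** The protocol of [1] uses three derivatives and four-site marginals. Ours use derivatives and marginals of much larger constant order, and our polynomials in (2) have far higher degree. In Theorem 1 that degree depends on a Ramsey number. The results enlarge the class of Hamiltonians learnable in polynomial time and minimize the access required. They do not speed up the cases treated in [1].

## 3 Overview of techniques

Our protocols are built on the *Krylov vectors*

$$
|\phi_j\rangle=(H-E_0)^j|0^n\rangle,\qquad E_0=\langle0^n|H|0^n\rangle .
$$

If $H$ is $k$-local, then $\phi_j$ is supported on strings of Hamming weight at most $jk$. For fixed $j$ it has a description of polynomial size.

**Round 1: recovering the Krylov vectors.** A parity measured along an equatorial direction interferes a flipped string with $0^n$. Its $j$th derivative is one real component of an amplitude of $\phi_j$, plus terms involving only earlier Krylov vectors. Two suitable directions give both components, so the vectors can be computed in order.

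**Round 2: recovering interactions between sites of high degree.** Write the evolving state as a polynomial in one variable per site, and take its logarithm. At each order in $t$, the terms of largest support obey equations involving only the Hamiltonian inside that support. Each patch of constant size therefore has its own linear system.

To prove that such a system is well conditioned, we examine the part of a minor that has highest degree in $\xi$. This part does not depend on $H_0$, so it can be evaluated on a pure Ising Hamiltonian. There the relevant function is a hyperbolic tangent, and the rank can be checked by hand. This proves Theorem 3.

**Round 3: recovering interactions at sites of low degree.** The commutator of $H$ with a Pauli operator at $u$ involves only the terms at $u$, and its matrix elements between Krylov vectors are known from Round 1.

It matters that we have off-diagonal elements. For $H=\sum_v\xi_vX_v$, the expectation of $X_v$ is zero at all times, whereas $\langle\phi_0|X_v|\phi_1\rangle=\xi_v$. With random fields, a Vandermonde argument shows that these matrix elements determine every operator of bounded support. This proves Theorem 2.

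**Covering an arbitrary graph.** For Theorem 1, Ramsey's theorem supplies a patch around every edge that lies in a large clique or whose endpoints each have many neighbors that the other lacks. We show that the remaining edges disappear after a bounded number of stages of deleting low-degree vertices. Round 3 handles each stage. Errors thus pass through boundedly many linear solves.

## 4 Related works

**Hamiltonian learning from real-time dynamics.** Interleaved local control gives Heisenberg-limited learning [3], even for unknown interaction structure [4]. Control-free methods based on short evolutions include [5–7]. All of these choose bases site by site.

**Learning under restricted access.** The closest work is [1]. We take from it the access model, the derivative estimator, and the anticoncentration argument. Its three- and four-site cumulant identities are low-order cases of the locality principle behind Round 2. Smoothed analysis was applied to restricted-access learning in [2]. Liu et al. [8] learn bounded-degree two-body Hamiltonians through one measured qubit, using fast interleaved pulses. Mao et al. [9] use uniform measurements to certify certain graph states.

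**Learning from a single state.** Linear equations for $H$ can be obtained from an eigenstate [12], from a steady state [11], or from energy conservation in quenches [13]. Round 3 is an off-diagonal version of the local commutator equations of Bairey, Arad, and Lindner [11]. Rattacaso, Passarelli, and Lucignano [10] learn from one trajectory by linear inversion. They use full tomography, at exponential cost, and their error bound depends on an inverse covariance matrix. We prove polynomial conditioning and use only two uniform bases.

Two further ingredients are familiar. Interference with a reference amplitude is a standard tool of pure-state tomography [14]. The logarithm in Round 2 is the coupled-cluster, or Kirkwood–Thomas, parametrization [15].

## 5 Outlook

**Random fields at unbounded degree.** Do random fields alone make every $k$-local Hamiltonian learnable? This would remove the degree bound from Theorem 2. Our Round 2 equations do not involve the fields when solving for interactions, so a new argument is needed.

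**Computational-basis readout.** Gong et al. ask whether all-zero input and $Z$ readout determine spatially varying IXZ models up to gauge. We do not settle this question. Our extension shows that one fixed global pulse before readout suffices, and that it removes the gauges as well.

**Smaller exponents and noise.** There is a wide gap between (2) and Proposition 2. Round 1 also relies on a pure input and unitary evolution. Both issues would have to be addressed for an experimental implementation.

## Appendix A. Basic notations

For $S\subseteq[n]$, the basis state $|S\rangle$ has ones exactly on $S$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\sigma_{\min}$ for the smallest singular value, and $N(u)$ for the neighbors of a vertex $u$.

The locality $k$, and the degree bound $\Delta$ where it is assumed, are fixed. *Bounded* means bounded in terms of these alone. The symbol $\Lambda\ge1$ denotes a quantity at most a fixed polynomial in $n,R,1/\varsigma,1/\delta$, and it may change between occurrences. Classical cost is measured in arithmetic operations.

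## Appendix B. Hamiltonian structures and access models

### B.1 Definitions

A *$k$-local Hamiltonian* is a real linear combination of Pauli strings, each acting on between $1$ and $k$ sites. Its *interaction graph* joins two sites when some term acts on both.

**Definition 1 (Access).** An experiment with setting $(\hat a,\hat b)$ prepares every qubit in the $+1$ eigenstate of $\hat a\cdot\vec\sigma$, applies $e^{-iHt}$ for a chosen $t>0$, and measures $\hat b\cdot\vec\sigma$ on every qubit. Two-setting access allows only

$$
\hat a=(0,0,1),\qquad \hat b=(\cos\theta,\sin\theta,0),\qquad \theta\in\{0,\theta_*\},\qquad e^{i\theta_*}=\tfrac{3+4i}{5}.
$$

**Definition 2 (Smoothing).** Let $H_0$ be $k$-local with Pauli coefficients of magnitude at most $R_0$. Let $\mathcal D$ be a family of nonempty sets of at most $k$ sites, and define $H$ by (1). The learner knows $\varsigma$ and

$$
R=1+R_0+\varsigma\sqrt{2\log(8n^k/\delta)} .
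$$

Since $|\mathcal D|\le n^k$, all coefficients of $H$ have magnitude at most $R$ except with probability $\delta/4$. The error bounds below are stated on this event, on which $\|H\|\le\Lambda$.

### B.2 Lower bounds

The first bound uses the time-reversal gauge of [1] in a rotated frame.

**Proposition 1.** *No protocol restricted to one fixed setting achieves the guarantee of Theorem 1 or 2, however many experiments it performs. The same holds when all coefficients are smoothed.*

*Proof.* Choose a frame in which $\hat a$ and $\hat b$ lie in the $xz$-plane. The input and the measurement vectors are then real. Hence $H\mapsto-H^*$ conjugates every transition amplitude and preserves all outcome probabilities.

Let $H=\sum_v\vec h_v\cdot\vec\sigma_v$ with independent $\vec h_v\sim\mathcal N(0,\varsigma^2I_3)$. This is the fully smoothed model on the edgeless graph. The map above reverses the $x$ and $z$ components of every field, so it preserves the distribution of $H$. It fixes $H$ with probability zero. Any protocol therefore succeeds with probability at most $1/2+o(1)$ as $\epsilon\to0$.

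The distribution is also a mixture of instances of Theorems 1 and 2, up to an event whose probability tends to zero as $R_0\to\infty$. This contradicts the guarantee for $\delta=1/3$. ∎

**Proposition 2.** *Let $n$ be even, $\Delta=R_0=1$, $\epsilon<1/2$, and $\delta\le1/100$. Suppose a protocol learns the family of Theorem 2 to error $\epsilon$ with probability $1-\delta$, using arbitrary, adaptively chosen settings and total evolution time at most $T_{\rm tot}$. Then $T_{\rm tot}=\Omega(n/(\varsigma\delta))$.*

*Proof.* Fix a perfect matching and let $H_0=\sum_{\{u,v\}}\lambda_{uv}\vec\sigma_u\cdot\vec\sigma_v$, with independent uniform $\lambda_{uv}\in\{0,1\}$. Choose $\gamma$ so that, with probability exactly $4\delta$, some matched pair has $|\xi_u-\xi_v|\le\gamma$. Then $\gamma=O(\varsigma\delta/n)$. Condition on such a vector $\xi$, take the first such pair, and fix the couplings on the other pairs.

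Replacing $\xi_u$ and $\xi_v$ by their mean changes $H$ by at most $\gamma$ in norm. It therefore changes the state at time $t$ by at most $\gamma t$. After the replacement the pair stays in its symmetric subspace, where $\lambda_{uv}$ contributes only a phase.

The two values of $\lambda_{uv}$ thus give outcome distributions within total variation distance $2\gamma t$. Coupling the experiments one at a time bounds the distance between full transcripts by $2\gamma T_{\rm tot}$. If $T_{\rm tot}\le1/(8\gamma)$, the protocol misidentifies $\lambda_{uv}$ with conditional probability at least $3/8$. Its overall failure probability is then at least $3\delta/2$, a contradiction. ∎

## Appendix C. Mathematical tools

### C.1 Smoothed analysis

The next lemma follows the proof of [1, Lemma 1]. We need the fact that its constants depend only on the leading part of the matrix.

**Lemma 1.** *Let $\xi$ have independent $\mathcal N(0,\varsigma^2)$ entries. Let $M(\xi)$ have $N$ columns, and suppose row $\rho$ consists of complex polynomials of degree at most $d_\rho$. Form $M^{\rm top}$ by keeping the terms of degree exactly $d_\rho$ in each row $\rho$. Suppose $M^{\rm top}$ has full column rank at some complex point. Then there are $c>0$ and $s\ge0$, depending only on $M^{\rm top}$, such that for $0<\beta<1$,*

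$$
\Pr\bigl[\sigma_{\min}(M)\ge c(\varsigma\beta)^s\|M\|^{1-N}\bigr]\ge1-\beta .
$$

*Proof.* Choose $N$ rows of $M^{\rm top}$ that are independent at the given point. Let $p$ be the corresponding minor of $M$, and let $s$ be the sum of their $d_\rho$. Then $\deg p\le s$, and the degree-$s$ part $p_s$ is the same minor of $M^{\rm top}$. In particular $p_s\ne0$. Since $\sigma_{\min}(M)\ge|p|\,\|M\|^{1-N}$, it suffices to bound $|p|$ from below. The case $s=0$ is immediate.

Otherwise choose a real unit vector $v$ with $p_s(v)\ne0$, and condition on the component of $\xi$ orthogonal to $v$. In the variable $z=v\cdot\xi$ we have $p=p_s(v)\prod_{l=1}^s(z-z_l)$. The density of $z$ is below $1/(2\varsigma)$. With probability at least $1-\beta$, every factor therefore has modulus at least $\varsigma\beta/s$. ∎

### C.2 Derivative estimation

**Lemma 2** ([1, Theorem 4], building on [5]). *Fix $k,\chi,r$. Let $H$ be $k$-local, and let $g\ge1$ be a known bound on the sum of the norms of the terms at any site. Let $O$ be a measurable observable on at most $\chi$ sites with $\|O\|\le1$, and let $\rho$ be a preparable state. The derivatives of $\operatorname{tr}(\rho e^{iHt}Oe^{-iHt})$ at zero, through order $r$, can be estimated to error $\eta$ with probability $1-\beta$. This takes $\widetilde O(g^{2r}\eta^{-2}\log(2/\beta))$ experiments and arithmetic operations. The evolution times are fixed in advance and are $\widetilde\Theta(1/g)$.*

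### C.3 Stability

Call a computation *stable* if it takes $\Lambda$ operations and turns inputs with error $\eta\le1/\Lambda$ into outputs with error $\Lambda\eta$. A composition of boundedly many stable computations is stable. So is the evaluation of a bounded-degree polynomial with at most $\Lambda$ terms, if its coefficients and arguments have modulus at most $\Lambda$.

The next lemma shows that linear solves with $\kappa\ge1/\Lambda$ are stable too.

**Lemma 3.** *Let $\mathcal C$ be a finite union of subspaces, with $\|M(z-z')\|\ge\kappa\|z-z'\|$ for all $z,z'\in\mathcal C$. Suppose $h\in\mathcal C$ and $Mh=y$. Let $\widehat M$ and $\widehat y$ have errors at most $\eta\le\kappa/2$. Then any minimizer $\widehat h$ of $\|\widehat Mz-\widehat y\|$ over $\mathcal C$ satisfies $\|\widehat h-h\|\le4\eta(1+\|h\|)/\kappa$.*

*Proof.* By the triangle inequality and minimality,

$$
\tfrac\kappa2\|\widehat h-h\|\le\|\widehat M(\widehat h-h)\|\le2\|\widehat Mh-\widehat y\|\le2\eta(1+\|h\|).\qquad∎
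$$

## Appendix D. Linear systems from one trajectory

### D.1 Reconstruction of the Krylov vectors

For nonempty $S$, let $O_{S,\theta}=\prod_{v\in S}(\cos\theta\,X_v+\sin\theta\,Y_v)$. Let $m_{S,\theta}(t)$ be its expectation in $e^{-iHt}|0^n\rangle$.

**Lemma 4.** *Fix $r$. The vectors $\phi_0,\dots,\phi_r$ can be computed stably from the derivatives $m^{(j)}_{S,\theta}(0)$ with $j\le r$, $|S|\le rk$, and $\theta\in\{0,\theta_*\}$. If $H$ is real, $\theta=\theta_*$ alone suffices.*

*Proof.* We have $O_{S,\theta}|0^n\rangle=e^{i|S|\theta}|S\rangle$, and subtracting $E_0$ from $H$ does not change $m_{S,\theta}$. For $j\ge1$, the Leibniz rule gives

$$
m^{(j)}_{S,\theta}(0)=2\operatorname{Re}\bigl[(-i)^je^{-i|S|\theta}\langle S|\phi_j\rangle\bigr]+\sum_{l=1}^{j-1}\binom jl i^l(-i)^{j-l}\langle\phi_l|O_{S,\theta}|\phi_{j-l}\rangle .
$$

Suppose $\phi_0,\dots,\phi_{j-1}$ are known, and put $z=(-i)^j\langle S|\phi_j\rangle$. After the sum is subtracted, the two settings give

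$$
\operatorname{Re}z\qquad\text{and}\qquad\cos(|S|\theta_*)\operatorname{Re}z+\sin(|S|\theta_*)\operatorname{Im}z .
$$

Since $(3+4i)^2\equiv3+4i\pmod 5$, every positive power of $3+4i$ has nonzero integer real and imaginary parts. Both trigonometric factors thus have modulus at least $5^{-|S|}$, and we obtain $z$. If $H$ is real, then $z$ is real for even $j$ and imaginary for odd $j$, so the second quantity suffices.

Amplitudes with $|S|>jk$ vanish. The amplitude on $0^n$ is $0$ for $j=1$ and $\langle\phi_1|\phi_{j-1}\rangle$ for $j\ge2$. Each of the $r$ steps evaluates quadratic polynomials with at most $\Lambda$ terms, so the computation is stable. ∎

### D.2 Equations confined to a patch

In this subsection and the next, $k\ge2$. Identify states with elements of the commutative algebra

$$
\mathcal R=\mathbb C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),\qquad |S\rangle\longleftrightarrow x_S=\prod_{v\in S}x_v .
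$$

If $F=F_0+x_uF_1$, where $F_0$ and $F_1$ do not involve $x_u$, set $\partial_uF=F_1$.

We use the following basis of traceless one-qubit operators:

$$
e^{(0)}=|1\rangle\langle0|,\qquad e^{(1)}=-Z/2,\qquad e^{(2)}=-|0\rangle\langle1| .
$$

For $\mathbf a\in\{0,1,2\}^A$, let $e_{A,\mathbf a}=\prod_{u\in A}e_u^{(a_u)}$, and expand $H=\sum h_{A,\mathbf a}e_{A,\mathbf a}$. For each $A$, a fixed invertible linear map relates the complex numbers $h_{A,\mathbf a}$ to the Pauli coefficients with support $A$.

Define formal power series in $t$, with coefficients in $\mathcal R$, by

$$
\psi=\sum_{j\ge0}\frac{(-it)^j}{j!}\phi_j,\qquad T=\log\psi,\qquad \Psi_{A,\mathbf a}=\psi^{-1}\cdot(e_{A,\mathbf a}\psi).
$$

These exist because $\psi=1+O(t)$. Through any fixed order, their coefficients are stably computable from the Krylov vectors. Schrödinger's equation becomes

$$
i\dot T=\sum_{A,\mathbf a}h_{A,\mathbf a}\Psi_{A,\mathbf a}-E_0 . \tag{3}
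$$

Give the monomial $t^jx_S$ the *weight* $|S|-(k-1)j$. Weights add under nonzero products. Let $W$ be the part of $T$ of weight $1$.

**Lemma 5.** *Every monomial of $T$ has weight at most $1$. Every monomial of $\Psi_{A,\mathbf a}$ has weight at most $|A|$, and its part of weight $|A|$ is*

$$
\Phi_{A,\mathbf a}=x_A\prod_{u\in A}(\partial_uW)^{a_u}.
$$

*Consequently,*

$$
i\dot W=\sum_{|A|=k}\sum_{\mathbf a}h_{A,\mathbf a}\Phi_{A,\mathbf a},\qquad W|_{t=0}=0. \tag{4}
$$

*Proof.* The claim about $T$ holds at order $t^0$. Assume it through order $t^j$, and work modulo $t^{j+1}$. Fix $A$ and write

$$
T=T_0+\sum_{u\in A}x_up_u+T_2 .
$$

Here $T_0$ and the $p_u$ contain no variable from $A$, and each monomial of $T_2$ contains at least two. Multiplication by $\exp T_0$ commutes with $e_{A,\mathbf a}$, so $T_0$ cancels from $\Psi_{A,\mathbf a}$.

Define the *outer weight* of $t^lx_S$ as $|S\setminus A|-(k-1)l$. It is preserved by $e_{A,\mathbf a}$. It is at most $0$ on each $x_up_u$ and at most $-1$ on $T_2$. Every monomial of $\Psi_{A,\mathbf a}$ therefore has outer weight at most $0$, and hence weight at most $|A|$. Equality requires outer weight $0$ and divisibility by $x_A$.

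The series $T_2$ cannot contribute to such monomials. With $T_2$ dropped, $\Psi_{A,\mathbf a}$ is the product over $u\in A$ of

$$
(1-x_up_u)\cdot e_u^{(a_u)}(1+x_up_u)=
\begin{cases}
x_u,&a_u=0,\\
-\tfrac12+x_up_u,&a_u=1,\\
-p_u+x_up_u^2,&a_u=2.
\end{cases}
$$

The part divisible by $x_A$ is $x_A\prod_up_u^{a_u}$, and its part of outer weight $0$ is $\Phi_{A,\mathbf a}$.

By (3), $\dot T$ now has weight at most $k$ through order $t^j$. Integration in $t$ lowers weight by $k-1$, which proves the claim about $T$ at order $t^{j+1}$. Finally, (4) is the part of (3) of weight $k$. ∎

Equation (4) determines $W$ order by order. Induction on the order gives three properties.

- **(W1)** Setting $x_v=0$ for all $v\notin U$ turns $W$ into the solution for the terms of $H$ supported in $U$. It does the same to $\Phi_{A,\mathbf a}$ if $A\subseteq U$, and sends $\Phi_{A,\mathbf a}$ to zero otherwise.
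- **(W2)** The support of each monomial of $W$ is a union of supports of $k$-body terms of $H$.
- **(W3)** The coefficients of $t^j$ in $W$ and in $\Phi_{A,\mathbf a}$ are homogeneous of degree $j$ in the coefficients of $H$.

Fix a set $B$ of bounded size and an integer $1\le q\le k$. For $S\subseteq B$ with $|S|=q+(k-1)j$, take the coefficient of $t^jx_S$ in (3). Terms with $|A|<q$ drop out by Lemma 5, leaving

$$
\sum_{\substack{A\subseteq B\\|A|=q}}\sum_{\mathbf a}h_{A,\mathbf a}\,[t^jx_S]\Phi_{A,\mathbf a}
=[t^jx_S]\Bigl(i\dot T-\sum_{|A|>q}\sum_{\mathbf a}h_{A,\mathbf a}\Psi_{A,\mathbf a}\Bigr). \tag{5}
$$

Once the terms on more than $q$ sites are known, this is a linear system of bounded size. Its matrix and right-hand side are stably computable from those terms and the Krylov vectors.

### D.3 An Ising certificate

A *patch* is a pair $(B,\mathcal F)$, where $B$ has bounded size and $\mathcal F\subseteq\mathcal D$ consists of $k$-element subsets of $B$.

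Call $u\in B$ *free* if the following holds. For every $U\subseteq B$ with $u\in U$ and $|U|\le3k^2$, some $A'\in\mathcal F$ satisfies $A'\cap U=\{u\}$ and is the only member of $\mathcal F$ contained in $U\cup A'$ but not in $U$. We refer to replacing $U$ by $U\cup A'$ as *attaching a petal* at $u$.

Call $(A,\mathbf a)$, with $A\subseteq B$, *admissible* in either of two cases:

- all sites of $A$ are free;
- $A\in\mathcal F$ has exactly one free site, and $\mathbf a$ vanishes at its other sites.

**Lemma 6.** *Fix a patch and $1\le q\le k$. Let $W$ solve (4) for the operator $i\sum_{A\in\mathcal F}X_A$. Then the polynomials $\Phi_{A,\mathbf a}$, over admissible $(A,\mathbf a)$ with $|A|=q$, are linearly independent.*

*Proof.* Since $X=e^{(0)}-e^{(2)}$, equation (4) reads

$$
\dot W=\sum_{A\in\mathcal F}x_A\prod_{u\in A}\bigl(1-(\partial_uW)^2\bigr).
$$

First consider a *star*: sets $A_1,A_2,\dots$ that meet pairwise exactly in a center $u$. Put $y_l=x_{A_l\setminus\{u\}}$, $L=\sum_ly_l$, and $f=\tanh$. The solution is $W=x_uf(tL)$. Indeed, $\partial_wW$ is then divisible by $x_u$ for each $w\ne u$, and the equation reduces to $f'=1-f^2$.

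Set $t=1$ from now on. For $w\in A_l\setminus\{u\}$ we have

$$
x_u(\partial_uW)^a=x_uf(L)^a,\qquad x_w\partial_wW=x_uy_lf'(L),\qquad x_w(\partial_wW)^2=0. \tag{6}
$$

Suppose that $\sum g_{A,\mathbf a}\Phi_{A,\mathbf a}=0$, where $g$ is supported on admissible pairs with $|A|=q$. We prove $g=0$ in three steps. Each restricts the relation to a set $U$ by (W1). All of these sets have size at most $k+3k(k-1)\le3k^2$.

*Step 1: sets outside $\mathcal F$.* Let $(A,\mathbf a)$ be admissible with $A\notin\mathcal F$. Start with $U=A$ and attach three petals at each site of $A$. The members of $\mathcal F$ inside $U$ form $q$ disjoint stars, and the restricted $W$ is the sum of their solutions.

On each star, $L^4=0$, and the four elements

$$
1,\qquad f(L)=L-L^3/3,\qquad f(L)^2=L^2,\qquad Lf'(L)=L-L^3
$$

form a basis of the span of $1,L,L^2,L^3$. For $0\le j\le3$, let $\mu_j$ be the functional that averages the coefficients of $x_u\prod_{l\in I}y_l$ over $|I|=j$. Then $\mu_j(x_uL^{j'})=j!\,\delta_{jj'}$. Hence there are linear combinations $\lambda_{u,0},\lambda_{u,1},\lambda_{u,2}$ of the $\mu_j$ with

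$$
\lambda_{u,a}\bigl(x_uf(L)^{a'}\bigr)=\delta_{aa'}\quad(a'=0,1,2),\qquad \lambda_{u,a}\bigl(x_uLf'(L)\bigr)=0 .
$$

These functionals are symmetric in the petals, so they vanish on each $x_uy_lf'(L)$. They also vanish on $1$ and on $x_w$ for $w\ne u$. By (6), they vanish on every $x_w(\partial_wW)^{a'}$ with $w\ne u$.

Apply $\bigotimes_{u\in A}\lambda_{u,a_u}$ to the restricted relation. Each $\Phi_{A',\mathbf a'}$ factors over the stars, and it is annihilated if $A'$ misses a star. Otherwise, since $|A'|=q$, the set $A'$ has exactly one site in each star. The value is then zero unless $(A',\mathbf a')=(A,\mathbf a)$, in which case it is one. Thus $g_{A,\mathbf a}=0$.

This finishes the proof if $q<k$. Assume now that $q=k$, so that only members of $\mathcal F$ remain in the relation.

*Step 2: exponents supported at one free site.* Let $A_1\in\mathcal F$ contain a free site $u$. Start with $U=A_1$ and attach three petals at $u$, giving a star $A_1,\dots,A_4$. A term with a positive exponent away from $u$ restricts to zero, since it is divisible by $x_u^2$.

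Let $g_{l,a}$ be the coefficient for $A_l$ with exponent $a$ at $u$ and zero elsewhere. The relation becomes

$$
\sum_{l=1}^4y_l\bigl(g_{l,0}+g_{l,1}f(L)+g_{l,2}f(L)^2\bigr)=0 .
$$

Its linear part in $y$ gives $g_{l,0}=0$. Its quadratic part says that any two of the $g_{l,1}$ sum to zero, so they all vanish. Its cubic part then says that any three of the four $g_{l,2}$ sum to zero, so they vanish too.

*Step 3: the remaining exponents.* Let $A\in\mathcal F$ consist of free sites. Start with $U=A$ and attach three petals at each site of $A$.

If $w\ne u$ lies in a petal attached at $u$, then by (W2) the restricted $\partial_wW$ is divisible by $x_u$. A term on that petal with a positive exponent at $w$ is therefore zero. The other terms on petals have zero coefficient by Step 2. Only terms on $A$ survive.

In a product containing $x_A$, we may compute $\partial_uW$ with the other variables of $A$ set to zero. By (W1) this gives $f(L_u)$, where $L_u$ belongs to the star at $u$. Hence

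$$
x_A\sum_{\mathbf a}g_{A,\mathbf a}\prod_{u\in A}f(L_u)^{a_u}=0 .
$$

The $L_u$ use disjoint sets of variables outside $A$, and $1,f(L_u),f(L_u)^2$ are independent. All $g_{A,\mathbf a}$ therefore vanish. ∎

**Corollary 1.** *Fix a patch and $q$. With probability at least $1-\beta$, any fixed set of admissible columns of (5) has smallest singular value at least $\beta^{O(1)}/\Lambda$, provided the coefficients of $H$ are bounded by $R$.*

*Proof.* Condition on all smoothing variables outside $\mathcal F$. By (W3), row $(S,j)$ has degree at most $j$ in $(\xi_A)_{A\in\mathcal F}$. Its degree-$j$ part is the same row for $\sum_{A\in\mathcal F}\xi_AX_A$, which does not depend on $H_0$. By Lemma 6, this leading matrix has full column rank when every $\xi_A=i$. Apply Lemma 1. Up to relabeling there are boundedly many patches, so the constants are uniform. ∎

Our patches are built from grids.

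**Lemma 7.** *Let $B=[k]^d$ with $d\ge6k^2$, and let $\mathcal F$ consist of the axis-parallel lines. Then every site is free. Free sites remain free in a disjoint union of patches.*

*Proof.* Let $u\in U$ and $|U|\le3k^2$. Forbid each coordinate in which $u$ differs from some point of $U$ at Hamming distance one or two. Fewer than $6k^2$ coordinates are forbidden. Let $\ell$ be the line through $u$ in an allowed direction. Then $\ell\cap U=\{u\}$.

Suppose another line lies in $U\cup\ell$ but not in $U$. It contains exactly one point of $\ell$, which differs from $u$, and at least one point $v\in U\setminus\ell$. Then $v$ differs from $u$ in exactly two coordinates, one of which is the direction of $\ell$. That direction would be forbidden, a contradiction.

For disjoint unions, apply the definition within the component containing $u$. ∎

### D.4 Equations at a single site

Let $H_u$ be the sum of the Pauli terms of $H$ that act on $u$. For $\sigma\in\{X_u,Z_u\}$ we have $[H_u,\sigma]=[H-E_0,\sigma]$. Therefore

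$$
\langle\phi_j|[H_u,\sigma]|\phi_l\rangle=\langle\phi_{j+1}|\sigma|\phi_l\rangle-\langle\phi_j|\sigma|\phi_{l+1}\rangle . \tag{7}
$$

This is linear in the coefficients of $H_u$.

**Lemma 8.** *Suppose $\mathcal D$ contains all singletons, and fix a set $B$ of bounded size. With probability at least $1-\beta$, and provided the coefficients of $H$ are bounded by $R$, every operator $Q$ supported on $B$ satisfies*

$$
\max_{0\le j,l<2^{|B|}}|\langle\phi_j|Q|\phi_l\rangle|\ge\frac{\beta^{O(1)}}{\Lambda}\|Q\| .
$$

*On this event, let $u\in B$ and take the equations (7) with $j,l<2^{|B|}$. Their columns indexed by Pauli strings that are supported in $B$ and act on $u$ have smallest singular value at least $\beta^{O(1)}/\Lambda$.*

*Proof.* Condition on all smoothing variables except $\xi=(\xi_v)_{v\in B}$. For $s\in\{\pm1\}^B$, let $|s\rangle$ be the product of $X$ eigenstates with eigenvalues $s$. Consider the square matrix

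$$
M_{(j,l),(s,s')}=\langle\phi_j|\,\bigl(|s\rangle\langle s'|\otimes I\bigr)\,|\phi_l\rangle .
$$

The number $E_0$ does not depend on $\xi$. Thus row $(j,l)$ has degree at most $j+l$, and its leading part is obtained by replacing $H-E_0$ with $\sum_{v\in B}\xi_vX_v$. This gives

$$
M^{\rm top}_{(j,l),(s,s')}=2^{-|B|}(s\cdot\xi)^j(s'\cdot\xi)^l .
$$

Up to a scalar, this is the tensor square of a Vandermonde matrix. Its nodes $s\cdot\xi$ are distinct at $\xi=(1,2,4,\dots)$. Lemma 1 proves the first claim.

Now let $F=\sum_Pz_PP$ be a combination of Pauli strings that are supported in $B$ and act on $u$. Each such $P$ anticommutes with some $\sigma\in\{X_u,Z_u\}$. The coefficient of $P\sigma$ in $[F,\sigma]$ is then $2z_P$, so $\|[F,\sigma]\|\ge2|z_P|$. Apply the first claim to $Q=[F,\sigma]$. ∎

## Appendix E. Learning with two settings

### E.1 Coverage of an arbitrary graph

In this subsection, $H_0$ is 2-local on a graph $G=(V,E)$, and $\mathcal D$ consists of the vertices and edges. Put $m=2^{24}$, the size of the smallest grid in Lemma 7 for $k=2$. These grids are hypercubes.

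By Ramsey's theorem and its bipartite version [19], there is a constant $C$ with the following property. In any graph, two disjoint sets of $C$ vertices have subsets of size $m-1$, one in each, such that:

- each subset is a clique or an independent set;
- either all edges or no edges between the subsets are present.

Call an edge $\{u,v\}$ *covered* if it lies in a clique of size $m$, or if both $|N(u)\setminus N(v)|$ and $|N(v)\setminus N(u)|$ exceed $C$.

**Lemma 9.** *Every covered edge $\{u,v\}$ has a patch $(B,\mathcal F)$, computable from $G$ in polynomial time, in which $u$ and $v$ are free. In the system (5) for $B$ and $q=2$, every column indexed by an edge of $G$ is either admissible or identically zero.*

*Proof.* If the edge lies in an $m$-clique, let $B$ be that clique and let $\mathcal F$ be a spanning $24$-dimensional hypercube. All sites are free.

Otherwise apply the choice of $C$ to the disjoint sets $N(u)\setminus(N(v)\cup\{v\})$ and $N(v)\setminus(N(u)\cup\{u\})$. Call the resulting subsets $P_u$ and $P_v$, and put $B=\{u,v\}\cup P_u\cup P_v$.

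Suppose all edges between $P_u$ and $P_v$ are present. Then $G$ contains the complete bipartite graph with parts $\{v\}\cup P_u$ and $\{u\}\cup P_v$, each of size $m$. Let $\mathcal F$ be a spanning $25$-dimensional hypercube in it. Again all sites are free.

Suppose instead that no such edge is present. If $P_u$ is a clique, place a spanning hypercube on $\{u\}\cup P_u$. If $P_u$ is independent, use the star with center $u$, which is free because it has $m-1\ge12$ leaves. Do the same at $v$, and let $\mathcal F$ be the disjoint union.

The only sites that are not free are the leaves of these stars. Such a leaf $w$ has exactly one $G$-neighbor in $B$, say $u$. By (W1) and (W2), applied to the true Hamiltonian, the restriction of $\partial_wW$ to $B$ is divisible by $x_u$. So the columns for $\{u,w\}$ with $a_w>0$ vanish. Those with $a_w=0$ are admissible.

All sets involved have bounded size, so exhaustive search finds them in polynomial time. ∎

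Let $G'$ be the graph of uncovered edges. Set $V_0=V$, and let $V_{l+1}$ consist of the vertices of $V_l$ with more than $Cm$ $G'$-neighbors in $V_l$.

**Lemma 10.** *The set $V_m$ is empty.*

*Proof.* Suppose $u_1\in V_m$. For $s=1,\dots,m$, we construct nested cliques $K_s$ of $G$ with $|K_s|=s$, together with vertices $u_s\in K_s\cap V_{m+1-s}$, such that

$$
\Bigl|N(u_s)\setminus\bigcap_{v\in K_s}N(v)\Bigr|\le C(s-1). \tag{8}
$$

Begin with $K_1=\{u_1\}$. For $s<m$, the vertex $u_s$ has more than $Cm$ $G'$-neighbors in $V_{m-s}$. By (8), one of them, say $w$, is adjacent in $G$ to all of $K_s$. Put $K_{s+1}=K_s\cup\{w\}$. The edge $\{u_s,w\}$ is uncovered, so one of two cases holds.

- If $|N(u_s)\setminus N(w)|\le C$, take $u_{s+1}=u_s$. The left side of (8) grows by at most $C$.
- If $|N(w)\setminus N(u_s)|\le C$, take $u_{s+1}=w$. A neighbor of $w$ that is not adjacent to all of $K_{s+1}$ either lies outside $N(u_s)$ or is counted in (8). There are at most $C+C(s-1)$ such neighbors.

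In both cases (8) holds for $s+1$. The final clique $K_m$ has size $m$ and contains the uncovered edge $K_2$, which is a contradiction. ∎

### E.2 Conditioning, precision, and complexity

**Theorem 4.** *Let $H$ be as in Definition 2, with $\varsigma>0$ and $0<\epsilon,\delta<1$. Assume one of the following.*

*(a) $H_0$ is 2-local with all interactions on the edges of an unknown simple graph $G$, and $\mathcal D$ consists of the vertices and edges of $G$.*

*(b) The unknown interaction graph of $H_0$ has maximum degree at most a known constant $\Delta$, and $\mathcal D$ consists of the singletons. Here $k=\Delta+1$.*

*(c) $H_0$ is $k$-local for a known constant $k\ge2$. The sites are partitioned into known blocks of size at least $k^{6k^2}$, and $\mathcal D$ consists of the $k$-element subsets of the blocks.*

*Then a nonadaptive protocol with two-setting access estimates all Pauli coefficients of $H$ to error $\epsilon$. It succeeds with probability at least $1-\delta$ over the smoothing and the measurements. Its number of experiments, total evolution time, and classical cost are bounded by (2). If $H_0$ is promised to be real, the setting $\theta_*$ alone suffices.*

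*Proof.* In each case we compute $H$ stably from $\phi_0,\dots,\phi_r$, for a bounded $r$. The computation relies on $n^{O(1)}$ events concerning $\xi$. Their list depends only on $n$ and on the graph or blocks. Give each event failure probability $\beta=\delta/n^{O(1)}$, small enough that all hold except with probability $\delta/4$. Corollary 1 and Lemma 8 then give singular values at least $1/\Lambda$.

*Case (a).* For a nonedge, the amplitude $\langle\{u,v\}|\phi_1\rangle$ is zero. For an edge, it equals $\xi_{uv}$ plus a constant, so its modulus is at least $\varsigma\beta$ except with probability $\beta$. Thresholding at $\varsigma\beta/2$ therefore recovers $G$.

For each covered edge, take the patch of Lemma 9 and solve (5) with $q=2$, omitting the zero columns. Corollary 1 and Lemma 3 show that this stably recovers all nine coefficients of the edge. No solve in this stage uses the output of another.

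Next, for $l=0,\dots,m-1$ in turn, process every $u\in V_l\setminus V_{l+1}$. The covered edges at $u$ are already known. So are the uncovered edges from $u$ to $V\setminus V_l$, which were found at earlier stages. Subtract these terms from (7).

The remaining unknowns are the field at $u$ and at most $Cm$ edges. They are supported on at most $Cm+1$ sites, so Lemmas 8 and 3 recover them stably. By Lemma 10, these $m$ stages reach every vertex, and hence every coefficient.

*Case (b).* Apply Lemma 8 to every set of at most $2\Delta+1$ sites. For each $u$, consider (7) with $j,l<2^{2\Delta+1}$. Take as unknowns the coefficients of all Pauli strings that act on $u$ and on at most $\Delta$ other sites.

Let $\mathcal C$ be the set of coefficient vectors whose operator is supported on $u$ and at most $\Delta$ other sites in total. It contains the coefficients of $H_u$. It is a union of at most $n^\Delta$ subspaces of bounded dimension, so least squares over $\mathcal C$ takes polynomial time.

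The difference of two elements of $\mathcal C$ is supported on at most $2\Delta+1$ sites. Lemma 8 thus verifies the hypothesis of Lemma 3 with $\kappa\ge1/\Lambda$. This recovers every $H_u$ stably.

*Case (c).* Proceed through $q=k,k-1,\dots,1$. Given a $q$-element set $A$, choose $k^{6k^2}$ sites from each block that meets $A$, including the sites of $A$ in that block. Arrange each chosen set as a grid. Its lines belong to $\mathcal D$.

The union of these at most $k$ grids is a patch containing $A$, and all its sites are free by Lemma 7. Every column of (5) is therefore admissible. The terms on more than $q$ sites are known from earlier stages. Corollary 1 and Lemma 3 then recover the coefficients on $A$ stably. There are $k$ stages in total.

*Propagation of errors.* In each case, composing with Lemma 4 gives a stable computation of the Pauli coefficients from the derivatives $m^{(j)}_{S,\theta}(0)$. If a coefficient is estimated more than once, keep the real part of any one estimate. Derivative precision $\eta=\epsilon/\Lambda$, for a large enough polynomial $\Lambda$, gives final error at most $\epsilon$. For real $H_0$, the Hamiltonian $H$ is real too, and Lemma 4 needs only $\theta_*$.

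*Experimental and classical costs.* There are $n^{O(1)}$ observables, each of bounded support and measurable in one of the two settings. Apply Lemma 2 to each, with $g\le\Lambda$ and total failure probability $\delta/2$. The cost is $\widetilde O(\Lambda\epsilon^{-2})$, and all experiments can be fixed in advance.

The coefficient bound, the events concerning $\xi$, and the sampling fail with total probability at most $\delta/4+\delta/4+\delta/2=\delta$. ∎
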